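\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\emd}{E_{md}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\title{Sharp polygonal approximation of the M\"obius energy of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the \textit{Minimum Distance Energy} of an inscribed
$n$-gon approximates the \textit{M\"obius Energy} of a knot. For equally
spaced vertices and \textit{Ropelength} $E_L\le n$, the worst-case error has
order exactly $E_L^2\log E_L/n+E_L^{10/3}/n^2$. The previous bound, due to
Rawdon and Simon, decays like $n^{-1/4}$. We also compute the coefficient of
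$1/n$ for each $C^2$ knot. Finally, we prove convergence for every rectifiable
knot, and give a necessary and sufficient condition for convergence when the
vertices are not equally spaced.
\end{abstract}

\section{Introduction}

The energy of a knot in 3-space is usually computed by replacing the knot with
a polygon, and one would like to know what this replacement costs. Rawdon and
Simon \cite{RS} proved that the \textit{Minimum Distance Energy} of evenly
inscribed polygons tends to the \textit{M\"obius Energy} of a $C^2$ knot, and
they bounded the error. In this paper we find the optimal error bound, up to
absolute constants (Theorems \ref{bound} and \ref{sharp}), and the leading term
of the error (Theorem \ref{leading}). We then remove the hypotheses of
smoothness and equal spacing from the convergence statement (Theorem
\ref{approx}).

Section \ref{results} contains the statements. Section \ref{lemmas} collects
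the lemmas, among them a cyclic inequality that does not mention knots. In
Section \ref{outline} we split the error into four terms and the pairs of edges
into two zones. The estimates are carried out in Section \ref{estimates} and
assembled in Section \ref{together}.

Let $K$ be a rectifiable simple closed curve of length $L$, with unit-speed
parameterization $\gamma:\R/L\Z\to\R^3$. Write $d(s,t)$ for distance in
$\R/L\Z$, and put
\[
F(s,t)=\frac1{|\gamma(s)-\gamma(t)|^2}-\frac1{d(s,t)^2}\ \ge 0,\qquad
E(K)=\iint F(s,t)\,ds\,dt .
\]
This energy was introduced by O'Hara \cite{OH} and studied by Freedman, He and
Wang \cite{FHW}. A round circle has $E=4$. As in \cite{RS}, the
\textit{M\"obius Energy} is normalized to be $E_0(K)=E(K)-4$.

The \textit{thickness radius} $r(K)$ is the supremum of the radii of embedded
normal tubes about $K$. Equivalently, it is the infimum of the radii of circles
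through three points of $K$, and it is positive exactly when $K$ is $C^{1,1}$
\cite{LSDR,CKS}. The \textit{Ropelength} is $E_L(K)=L/r(K)$. By Fenchel's
theorem, $E_L(K)\ge2\pi$.

For a closed polygon $P$ with edges $e_1,\dots,e_n$, let $m_{ij}$ be the
distance between the segments $e_i$ and $e_j$. Simon's \textit{Minimum Distance
Energy} \cite{Si}, regularized as in \cite{RS}, is
\[
\emd(P)=U(P)-U(Q_n),\qquad U(P)=\sum_{(i,j)}\frac{|e_i|\,|e_j|}{m_{ij}^2}.
\]
Here $Q_n$ is a regular $n$-gon, and the sum is over ordered pairs of distinct
non-adjacent edges. All of these energies are scale invariant.

Suppose $K$ is $C^2$ and the vertices of $P_n$ cut it into $n>E_L(K)$ arcs of
equal length. The main theorem of \cite{RS} (we quote the arXiv version) is
\begin{equation}\label{old}
|\emd(P_n)-E_0(K)|\le 550\,\frac{E_L(K)^{5/4}}{n^{1/4}}+10\,\frac{E_L(K)^4}{n}.
\end{equation}
Rawdon and Worthington \cite{RW} treated smooth curves inscribed in equilateral
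polygons, again with leading term $n^{-1/4}$. We know of no better rate for
$\emd$; see the survey \cite{Sch2}. More is known about other discretizations.
For the vertex energy of Kim and Kusner \cite{KK}, Scholtes \cite{Sch} proved
the rate $O(n^{\varepsilon-1})$ on $C^{1,1}$ knots (his proof gives
$n^{-1}\log n$), convergence on knots of finite energy, and
$\Gamma$-convergence, which Blatt \cite{Bl} extended. Blatt, Ishizeki and
Nagasawa \cite{BIN} proved $\Gamma$-convergence for a M\"obius invariant
discretization, assuming that the mesh size tends to zero.

The spacing of the vertices matters more for $\emd$ than for the vertex energy,
where a bounded ratio of longest to shortest edge suffices \cite{Sch}. It is
observed in \cite{RS} that one very short edge makes $\emd$ large. We shall see
that the quantity to control is the \textit{roughness}
\[
\rho(P)=\sum_{i=1}^n\frac{(|e_{i+1}|-|e_i|)^2}{|e_i|\,|e_{i+1}|}.
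\]
For example, sliding a single vertex of each $P_n$ a third of the way to its
neighbor already destroys convergence.

\section{Statement of main results and notation}\label{results}

The following notation is fixed from now on.
\begin{itemize}
\item $K$ is a rectifiable simple closed curve, with $L$, $\gamma$, $d$, $F$ as above.
\item $T=\gamma'$, $\kappa=|\gamma''|$ and $E_L=E_L(K)$.
\item An \textit{inscribed} polygon has its vertices on $K$, in order.
\item $P_n$ is an inscribed polygon whose vertices cut $K$ into $n$ arcs of
length $\delta=L/n$. The first vertex is arbitrary.
\item $x^-=\max(-x,0)$, and $\log$ is the natural logarithm.
\end{itemize}

\begin{thm}[Error Bound]\label{bound}
If $K$ is a $C^{1,1}$ knot and $n\ge E_L$, then
\[
-10\,\frac{E_L^2}{n}-50\,\frac{E_L^{10/3}}{n^2}\ \le\ \emd(P_n)-E_0(K)\ \le\
160\,\frac{E_L^2\log E_L}{n}.
\]
\end{thm}

This is smaller than \eqref{old} for every $n\ge E_L$. It cannot be improved
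anywhere in that range, except in the constants.

\begin{thm}[Sharpness]\label{sharp}
There are absolute constants $c_0,\Lambda_0>0$ with the following property. For
all $n\ge\Lambda\ge\Lambda_0$ there is a $C^\infty$ knot $K$ with
$E_L(K)\le\Lambda$ and
\[
|\emd(P_n)-E_0(K)|\ge c_0\Bigl(\frac{\Lambda^2\log\Lambda}{n}
+\frac{\Lambda^{10/3}}{n^2}\Bigr).
\]
\end{thm}

\begin{thm}[Leading Term]\label{leading}
If $K$ is a $C^2$ knot, then $n\,(\emd(P_n)-E_0(K))$ converges to
\[
L\left(4B(K)-2\int_0^L\frac{ds}{|\gamma(s+L/2)-\gamma(s)|^2}
-\frac{\pi^2+3}{36}\int_0^L\kappa^2\,ds\right)+\frac{\pi^2(\pi^2+21)}9,
\]
where, with $w=\gamma(t)-\gamma(s)$,
\[
B(K)=\int_0^L\int_s^{s+L/2}\frac{(w\cdot T(s))^-+(w\cdot T(t))^-}{|w|^4}\,dt\,ds .
\]
\end{thm}

We say that a sequence of polygons \textit{converges finely} to $K$ if their
lengths tend to $L$, their longest edges tend to $0$, and their constant-speed
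parameterizations on $\R/L\Z$ converge uniformly to $\gamma$. Inscribed
polygons whose longest arc tends to $0$ have this property.

\begin{thm}[Approximation Theorem]\label{approx}
Let $K$ be any rectifiable simple closed curve.
\begin{enumerate}
\item[(a)] $\emd(P_n)\to E_0(K)$, whether $E_0(K)$ is finite or infinite.
\item[(b)] Suppose $E_0(K)<\infty$, and let $P^\nu$ be inscribed polygons whose
longest arc tends to $0$. Then $\emd(P^\nu)\to E_0(K)$ if and only if
$\rho(P^\nu)\to0$.
\item[(c)] For any polygons $P^\nu$ converging finely to $K$, inscribed or not,
\[
\liminf_{\nu\to\infty}\bigl(\emd(P^\nu)-\tfrac18\rho(P^\nu)\bigr)\ge E_0(K).
\]
\end{enumerate}
\end{thm}

\noindent\textit{Remark.} Parts (a) and (c) say that $\emd$ $\Gamma$-converges
to $E_0$, with the same proviso on the mesh as in \cite{BIN}. In particular, if
$n$-gons minimizing $\emd$ in a knot type converge finely to $K$, then
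$E_0(K)\le E_0(K')$ for every smooth $K'$ of that type. We do not prove that
minimizers converge finely, nor do we settle the conjecture (see \cite{Sch2})
that $Q_n$ minimizes $U$.

\section{The lemmas}\label{lemmas}

\subsection{A lemma about cyclic sums}

The first lemma measures the cost of unequal edge lengths.

\begin{lem}\label{cyclic}
For a positive $n$-periodic sequence $(l_i)$, put
\[
\Sigma=\sum_{i=1}^n\sum_{k=1}^\infty\frac{l_i\,l_{i+k+1}}{(l_{i+1}+\dots+l_{i+k})^2},
\qquad \rho=\sum_{i=1}^n\frac{(l_{i+1}-l_i)^2}{l_i\,l_{i+1}} .
\]
\begin{enumerate}
\item[(a)] $\Sigma\ge n\pi^2/6+\rho/16$.
\item[(b)] If $\rho\le1$, then $\Sigma\le n\pi^2/6+C_1\rho$, where $C_1$ is an
absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_i=\log(l_{i+1}/l_i)$. Summing over a period, $\sum w_i=0$ and
$\rho=\sum(e^{w_i}+e^{-w_i}-2)\ge\sum w_i^2$. For $\tau>0$ put
\[
a_i=\tau l_i,\qquad q_i=e^{-a_i},\qquad p_i=1-q_i,\qquad q_{ij}=q_{i+1}\cdots q_{j-1}.
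\]
Since $D^{-2}=\int_0^\infty\tau e^{-\tau D}d\tau$, we have
\begin{equation}\label{laplace}
\Sigma=\int_0^\infty\sum_{j\ge i+2}a_ia_jq_{ij}\,\frac{d\tau}\tau .
\end{equation}
In the sum either $i$ or $j$ is restricted to one period; the two choices agree.
We shall use the telescoping identities
\begin{equation}\label{tele}
\sum_{j:\,j\ge i+2}q_{ij}p_j=q_{i+1},\qquad \sum_{i:\,i\le j-2}p_iq_{ij}=q_{j-1}.
\end{equation}

For (b), insert $a_ia_j\le\frac12(a_i^2p_j/p_i+a_j^2p_i/p_j)$ in
\eqref{laplace}. By \eqref{tele},
\[
\Sigma\le\sum_i\int_0^\infty\frac{a_i^2(q_{i+1}+q_{i-1})}{2(1-q_i)}\frac{d\tau}\tau
=\sum_if(w_i),\qquad
f(w)=\frac12\sum_{k\ge0}\Bigl(\frac1{(k+e^w)^2}+\frac1{(k+e^{-w})^2}\Bigr).
\]
The function $f$ is smooth and even, with $f(0)=\pi^2/6$. So
$f(w)\le\pi^2/6+C_1w^2$ for $|w|\le1$, and (b) follows.

For (a), insert instead
\begin{equation}\label{four}
a_ia_j=a_ip_j+p_ia_j-p_ip_j+(a_i-p_i)(a_j-p_j).
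\end{equation}
We sum the first three terms by \eqref{tele}. In the last we use
$a_i-p_i=a_i^2\int_0^1(1-x)e^{-xa_i}dx$. Integrating in $\tau$ gives
\begin{equation}\label{exact}
\Sigma=\sum_i\bigl(e^{-w_i}+e^{w_i}-\log(1+e^{-w_i})\bigr)
+\sum_{k\ge1}\int_{[0,1]^2}\sum_i\frac{l_i^2\,l_{i+k+1}^2}{M_i^4}\,d\mu_k ,
\end{equation}
where
\[
M_i=\frac{xl_i+l_{i+1}+\dots+l_{i+k}+yl_{i+k+1}}{k+x+y},\qquad
d\mu_k=\frac{6(1-x)(1-y)}{(k+x+y)^4}\,dx\,dy .
\]
Let $R_k$ be the mass of $\mu_k$. Integrating \eqref{four} for a single pair,
with all lengths equal to $1$, gives
\[
R_k=\frac1{k^2}-\frac2{k(k+1)}+\log\frac{(k+1)^2}{k(k+2)} .
\]
Thus $R_1=\log\frac43$. From $-\log(1-z)\le z+\frac{z^2}{2(1-z)}$ with
$z=(k+1)^{-2}$ we get $(k+1)^2R_k\le\frac1{k^2}+\frac1{2k(k+2)}$, so
\begin{equation}\label{Rsum}
\sum_{k\ge2}(k+1)^2R_k\le\frac{\pi^2}6-1+\frac5{24}<0.854 .
\end{equation}
Also, \eqref{exact} for a constant sequence says that
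$2-\log2+\sum R_k=\pi^2/6$.

Since $\log(1+e^{-w})\le\log2-w/2+w^2/8$, the first sum in \eqref{exact} is at
least $n(2-\log2)+\frac78\rho$. In the second we use $z\ge1+\log z$. This yields
\begin{equation}\label{loss}
\Sigma\ge\frac{n\pi^2}6+\frac78\rho-4\sum_{k\ge1}\int H_k\,d\mu_k,\qquad
H_k=\sum_i(\log M_i-\log l_i).
\end{equation}

For $k=1$,
\[
H_1=\sum_i\log\frac{M_i}{l_{i+1}}\le\sum_i\Bigl(\frac{M_i}{l_{i+1}}-1\Bigr)
=\frac{x\sum(e^{-w_i}-1)+y\sum(e^{w_i}-1)}{1+x+y}.
\]
As $\mu_1$ is symmetric in $x$ and $y$,
\[
\int H_1\,d\mu_1\le\frac\rho2\int\frac{x+y}{1+x+y}\,d\mu_1\le\frac\rho3R_1<0.096\,\rho .
\]

For $k\ge2$ we use Hoeffding's lemma \cite{Ho}: a random variable $Z$ with
values in an interval of length $\omega$ satisfies
$\log\mathbb{E}e^Z\le\mathbb{E}Z+\omega^2/8$. Let $Z_i$ take the values
$\log l_i,\dots,\log l_{i+k+1}$ with probabilities proportional to
$x,1,\dots,1,y$. Then $M_i=\mathbb{E}e^{Z_i}$ and
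$\sum_i\mathbb{E}Z_i=\sum_i\log l_i$. By Cauchy--Schwarz, the range of $Z_i$
has $\omega^2\le(k+1)(w_i^2+\dots+w_{i+k}^2)$. Hence $H_k\le(k+1)^2\rho/8$.

By \eqref{Rsum} and \eqref{loss},
$\Sigma-n\pi^2/6\ge(0.875-0.384-0.427)\rho\ge\rho/16$.
\end{proof}

\subsection{Lemmas about thick curves}

In this subsection $r(K)=1$, so that $L=E_L$, and $\delta=L/n\le1$. We write
$s_a=a\delta$ and $v_a=\gamma(s_a)$ for the vertices of $P_n$, and
$e_i=[v_i,v_{i+1}]$. We begin with known facts.

\begin{lem}\label{thick}
Let $c=|\gamma(s)-\gamma(t)|$ and $d=d(s,t)$.
\begin{enumerate}
\item[(a)] $\kappa\le1$ almost everywhere, and the distance from $\gamma(s)$ to
the tangent line at $\gamma(t)$ is at most $c^2/2$.
\item[(b)] $c\ge2\sin(\frac12\min(d,\pi))\ge\frac2\pi\min(d,\pi)$.
\item[(c)] The open unit normal disks of $K$ are disjoint, and those along an
arc of length $\lambda$ fill volume $\pi\lambda$.
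\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (c) follow from the two descriptions of $r(K)$ \cite{CKS} and the
tube formula. Part (b) is \cite[Lemma 3.1]{DDS}, rescaled.
\end{proof}

\begin{lem}\label{Fbounds}
We have $0\le F\le\frac14$. For each $s$ and almost every $t$ with
$0<d(s,t)<L/2$,
\[
|F_{tt}|\le\min(4c^{-2},\,8c^{-3}),
\]
and the same holds with the variables interchanged.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{thick}(b) and $\csc^2x\le1+x^{-2}$ on
$(0,\pi/2]$. Let $w=\gamma(t)-\gamma(s)$, and let $p$ be the length of the
component of $w$ normal to $T(t)$. Then $p\le\min(c^2/2,c)$ and
$|w\cdot\gamma''(t)|\le p$. Differentiation gives
\[
F_{tt}=6(c^{-4}-d^{-4})-8p^2c^{-6}-2\,(w\cdot\gamma''(t))\,c^{-4}.
\]
The first term equals $6F(c^{-2}+d^{-2})$, so it lies between $0$ and
$\min(3c^{-2},6c^{-4})$. The second lies between $-\min(2c^{-2},8c^{-4})$ and
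$0$. The third has absolute value at most $\min(c^{-2},2c^{-3})$. Hence
$|F_{tt}|\le4c^{-2}$, which is at most $8c^{-3}$ when $c\le2$. For $c\ge2$ we
have $|F_{tt}|\le8c^{-4}+2c^{-3}\le8c^{-3}$.
\end{proof}

Call two distinct vertices $v_a,v_b$ \textit{near} if $d(s_a,s_b)\le\pi$, and
\textit{far} otherwise. The far sums below are bounded by the volume-packing
method of \cite{BS,RS02}.

\begin{lem}\label{packing}
For each $a$,
\[
\sum_{b\ \mathrm{near}}\frac1{|v_a-v_b|^2}\le\frac{\pi^4}{12\,\delta^2},\qquad
\sum_{b\ \mathrm{far}}\frac1{|v_a-v_b|^2}\le\frac{12L^{1/3}}\delta,\qquad
\sum_{b\ \mathrm{far}}\frac1{|v_a-v_b|^3}\le\frac{8\log L}\delta .
\]
\end{lem}

\begin{proof}
By Lemma \ref{thick}(b), the first sum is at most
$2\sum_{k\ge1}(2k\delta/\pi)^{-2}$, and far vertices are at distance at least
$2$. Let $N(x)$ be the number of vertices within distance $x\ge2$ of $v_a$. The
unit tubes about the arcs of length $\delta$ centered at these vertices lie in
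a ball of radius $x+\frac32$. So $\delta N(x)\le\frac43(x+\frac32)^3\le8x^3$.
Therefore
\[
\sum_{b\ \mathrm{far}}\frac\delta{|v_a-v_b|^q}\le\int_2^\infty q\,x^{-q-1}\min(8x^3,L)\,dx .
\]
The two entries of the minimum agree at $x_0=L^{1/3}/2$. For $q=2$ the integral
is at most $16x_0+L/x_0^2=12L^{1/3}$. For $q=3$ it equals $24\log(x_0/2)+8$ if
$x_0\ge2$, and $L/8<8$ otherwise. In both cases it is at most $8\log L$.
\end{proof}

The next lemma is a variant of one in \cite{RS}.

\begin{lem}\label{ends}
If $j=i+k+1$ with $k\ge1$ and $(k+1)\delta\le\pi$, then $m_{ij}=|v_j-v_{i+1}|$.
\end{lem}

\begin{proof}
Since $\kappa\le1$, we have $T(s)\cdot T(t)\ge\cos(t-s)$ for $|t-s|\le\pi$. With
$w=v_j-v_{i+1}$, it follows that both $w\cdot(v_{i+1}-v_i)$ and
$w\cdot(v_{j+1}-v_j)$ are at least
\[
\int_0^\delta\!\!\int_0^{k\delta}\cos(x+y)\,dy\,dx
=4\sin\frac\delta2\,\sin\frac{k\delta}2\,\cos\frac{(k+1)\delta}2\ge0 .
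\]
So $w\cdot(y-x)\ge|w|^2$ for all $x\in e_i$ and $y\in e_j$.
\end{proof}

\subsection{A lemma about curves of finite energy}

Here $K$ is only rectifiable. For $s\le t$ let
$g(s,t)=(t-s)-|\gamma(t)-\gamma(s)|$. By the triangle inequality, $g$ does not
decrease when the interval $[s,t]$ is enlarged. By convexity of $x^{-2}$,
\begin{equation}\label{Fg}
F(s,t)\ge\frac{2g(s,t)}{(t-s)^3}\qquad(0<t-s\le L/2).
\end{equation}
The following is a form of the local bi-Lipschitz estimate of \cite{FHW}.

\begin{lem}\label{flat}
If $0<h\le L/6$, then
\[
\frac{g(s,s+h)}h\le\frac{27}2\int_{s-h}^s\int_{s+h}^{s+2h}F .
\]
In particular, if $E(K)<\infty$, then $g(s,s+h)/h\to0$ as $h\to0$, uniformly in $s$.
\end{lem}

\begin{proof}
By \eqref{Fg}, $F\ge2g(s,s+h)/(3h)^3$ on the square of integration. The last
claim is the absolute continuity of the integral.
\end{proof}

\section{Notation and outline of proof of Theorem \ref{bound}}\label{outline}

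Scale so that $r(K)=1$. Then $L=E_L$, $\delta\le1$ and $n\ge7$. Each ordered
pair of non-adjacent edges can be written as $(i,j)$ with $2\le j-i\le n-2$. We
attach to it the following data.
\begin{itemize}
\item Its \textit{facing vertices} $(v_a,v_b)$ are $(v_{i+1},v_j)$ if
$j-i\le n/2$, and $(v_i,v_{j+1})$ otherwise.
\item $k=k_{ij}$ is the number of edges between them, so $d(s_a,s_b)=k\delta$
and $(k+1)\delta\le L/2$.
\item $c_{ij}=|v_a-v_b|$, so $m_{ij}\le c_{ij}$.
\item The pair is in the \textit{Near Zone} if $k\delta\le\pi$, and in the
\textit{Far Zone} otherwise.
\end{itemize}
Every ordered pair $(a,b)$ of distinct vertices occurs exactly once as a facing
pair, except that those with $b-a\equiv\lfloor n/2\rfloor$ or
$\lfloor n/2\rfloor+1\pmod n$ do not occur. We call these $2n$ pairs
\textit{omitted}.

Let $V_n=\sum_{(i,j)}k_{ij}^{-2}$, which depends only on $n$, and let
$\Delta_n(K)=U(P_n)-V_n-E(K)$. If $C$ is the unit circle, then
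\begin{equation}\label{diff}
\emd(P_n)-E_0(K)=\Delta_n(K)-\Delta_n(C).
\end{equation}
Since $\delta^2/c_{ij}^2-1/k_{ij}^2=\delta^2F(s_a,s_b)$, we have the exact identity
\begin{equation}\label{split}
\Delta_n(K)=\cG-\cS-\cA+\cR ,
\end{equation}
where
\begin{align*}
\cG&=\sum_{(i,j)}|e_i||e_j|\Bigl(\frac1{m_{ij}^2}-\frac1{c_{ij}^2}\Bigr),&
\cS&=\sum_{(i,j)}\frac{\delta^2-|e_i||e_j|}{c_{ij}^2},\\
\cA&=\delta^2\sum_{(a,b)\ \mathrm{omitted}}F(s_a,s_b),&
\cR&=\delta^2\sum_{a\ne b}F(s_a,s_b)-\iint F .
\end{align*}
The first three terms are nonnegative. The term $\cG$ is the gain from using
minimum distances, $\cS$ is the loss from the shortness of chords, and $\cA$
comes from almost antipodal pairs.

The term $\cR$ is a Riemann sum error for the regularized integrand. Keeping
the regularization inside $F$ avoids the intermediate cutoff in \cite{RS},
which is the source of the exponent $1/4$. A first-order estimate of $\cR$
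would still lose a factor $\log n$. We avoid this loss by treating $\cR$ as the
error in a midpoint rule.

\section{Proofs for the different terms}\label{estimates}

In the first three subsections we keep the assumptions of Section \ref{outline}.
Note that $n\delta^2=L\delta$.

\subsection{Bounds for $\cS$ and $\cA$}

\begin{prop}\label{SA}
We have $\cA\le\frac12L\delta$. The Near Zone contributes at most
$0.7\,L\delta$ to $\cS$, and the Far Zone at most $L^{4/3}\delta^2$.
\end{prop}

\begin{proof}
The first bound follows from $F\le\frac14$. By Lemma \ref{thick}(b),
$|e_i||e_j|\ge2-2\cos\delta\ge\delta^2-\delta^4/12$. Now apply Lemma
\ref{packing} at each of the $n$ vertices, noting that $\pi^4/144<0.7$.
\end{proof}

\subsection{Bound for $\cG$}

\begin{prop}\label{G}
$0\le\cG\le L\delta+108\,L\delta\log L$.
\end{prop}

\begin{proof}
Pairs with $(k+1)\delta\le\pi$ contribute nothing, by Lemma \ref{ends}. For the
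others we use that each edge lies within $\delta^2/8$ of its arc, this being
the error of linear interpolation when $|\gamma''|\le1$.

At most $2n$ pairs of the Near Zone remain, all with $k\delta>\pi-1$. For
these, Lemma \ref{thick}(b) gives $m_{ij}\ge2\cos\frac12-\frac14>\frac32$. So
together they contribute at most $2n\cdot\frac49\delta^2\le L\delta$.

In the Far Zone, $m_{ij}\ge2-\frac14$ and $c_{ij}-m_{ij}\le2\delta$. Thus
$x=c_{ij}/m_{ij}\le15/7$, and
\[
\frac1{m_{ij}^2}-\frac1{c_{ij}^2}=\frac{(c_{ij}-m_{ij})(x^2+x)}{c_{ij}^3}
\le\frac{13.5\,\delta}{c_{ij}^3}.
\]
By Lemma \ref{packing}, this zone contributes at most
$13.5\,\delta^3\cdot8n\delta^{-1}\log L=108\,L\delta\log L$.
\end{proof}

\subsection{Bound for $\cR$}

\begin{prop}\label{R}
$|\cR|\le4L\delta+43\,L\delta^2\log L$. The second term is absent if there are
no far vertices.
\end{prop}

\begin{proof}
Tile $(\R/L\Z)^2$ by the squares $I_{ab}$ of side $\delta$ centered at
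$(s_a,s_b)$. Then $\cR=\sum\varepsilon_{ab}$, where
$\varepsilon_{ab}=\delta^2F(s_a,s_b)-\iint_{I_{ab}}F$ and the first term is
dropped when $a=b$.

Call a square \textit{special} if $b-a\equiv0,\pm1$, or if its interior meets
$\{d=L/2\}$. There are at most $5n$ special squares. Each has
$|\varepsilon_{ab}|\le\delta^2/4$, so they contribute at most $1.25\,L\delta$.

On any other square, apply the midpoint rule in each variable in turn. With
Lemma \ref{Fbounds}, this gives
\begin{equation}\label{mid}
|\varepsilon_{ab}|\le\frac{\delta^4}{24}\bigl(\|F_{ss}\|_\infty+\|F_{tt}\|_\infty\bigr)
\le\frac{\delta^4}{12}\sup_{I_{ab}}\min(4c^{-2},8c^{-3}).
\end{equation}
Let $d(s_a,s_b)=k\delta$, where $k\ge2$. If $v_a,v_b$ are near, then
$c\ge\frac2\pi(k-1)\delta$ on $I_{ab}$. These squares contribute at most
\[
2n\sum_{k\ge2}\frac{\pi^2\delta^2}{12(k-1)^2}=\frac{\pi^4}{36}L\delta<2.75\,L\delta .
\]
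If $v_a,v_b$ are far, then $c\ge|v_a-v_b|-\delta\ge\frac12|v_a-v_b|$ on
$I_{ab}$. By Lemma \ref{packing}, these squares contribute at most
$\frac{64}{12}\delta^4\cdot8n\delta^{-1}\log L\le43\,L\delta^2\log L$.
\end{proof}

\noindent\textit{Remark.} The Kim--Kusner energy of $P_n$ is
$\sum_{a\ne b}|e_a||e_b|(|v_a-v_b|^{-2}-D^{-2})$, where $D$ is the distance from
$v_a$ to $v_b$ along $P_n$. For fixed $K$, the ratios $|e_a|/\delta$ and
$D/d(s_a,s_b)$ are $1+O(\delta^2)$. So this energy is $E(K)+\cR+O(n\delta^2)$,
and for equal arcs the rate in \cite{Sch} improves to $O(1/n)$.

\medskip
On the unit circle there are no far vertices, and $\cG=0$ by Lemma \ref{ends}.
Propositions \ref{SA} and \ref{R} therefore give, for $n\ge7$,
\begin{equation}\label{circle}
-5.2\,\frac{4\pi^2}n\le\Delta_n(C)\le4\,\frac{4\pi^2}n .
\end{equation}

\subsection{Polygons with unequal edges}

We now drop the assumptions of thickness and equal spacing. For a polygon $P$
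with $n=n(P)$ edges of lengths $l_i$, let $D_{ij}\ge m_{ij}$ be the distance
from $e_i$ to $e_j$ measured along $P$. Write $U(P)=V(P)+W(P)$, where
\[
V(P)=\sum_{(i,j)}\frac{l_il_j}{D_{ij}^2},\qquad
W(P)=\sum_{(i,j)}l_il_j\Bigl(\frac1{m_{ij}^2}-\frac1{D_{ij}^2}\Bigr).
\]
Let $\Sigma(P)$ be the sum of Lemma \ref{cyclic} for the sequence $(l_i)$.

\begin{prop}\label{unequal}
If $P=P^\nu$ converges finely to $K$, then
\begin{equation}\label{master}
\emd(P)=2\Bigl(\Sigma(P)-\frac{n\pi^2}6\Bigr)+W(P)-4+o(1),
\end{equation}
and $\liminf W(P^\nu)\ge E(K)$.
\end{prop}

\begin{proof}
Rescale $P$ to length $L$, and let $\lambda\to0$ be its longest edge length.
The edges partition $\R/L\Z$. Lift this to a partition of $\R$ into intervals
$I_j$, and let $G_{ij}$ be the gap between $I_i$ and $I_j$. Then
\[
2\Sigma(P)=\sum_{i=1}^n\ \sum_{j\in\Z,\ |j-i|\ge2}\frac{l_il_j}{G_{ij}^2}.
\]
The sum $V(P)$ consists of some of these terms. It contains all those with
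$G_{ij}<L/2-\lambda$, and none with $G_{ij}>L/2$. So the remaining terms form a
Riemann sum converging to $L\cdot2\int_{L/2}^\infty x^{-2}dx=4$. That is,
$V(P)=2\Sigma(P)-4+o(1)$. For equal lengths this reads $V_n=n\pi^2/3-4+o(1)$,
and then \eqref{circle} gives $U(Q_n)=n\pi^2/3+o(1)$. This proves \eqref{master}.

Next, $W(P)$ is the integral of the nonnegative step function equal to
$m_{ij}^{-2}-D_{ij}^{-2}$ on $I_i\times I_j$ for non-adjacent edges, and to $0$
elsewhere. These functions converge to $F$ almost everywhere. As in \cite{Sch},
Fatou's lemma gives $\liminf W\ge E(K)$.
\end{proof}

\begin{prop}\label{upper}
Suppose $E(K)<\infty$. If $P^\nu$ are inscribed polygons whose longest arc
tends to $0$, and $\rho(P^\nu)\to0$, then $W(P^\nu)\to E(K)$.
\end{prop}

\begin{proof}
Let the vertices be $v_i=\gamma(s_i)$, and put $J_i=[s_i,s_{i+1}]$ and
$\lambda_i=s_{i+1}-s_i$. By Lemma \ref{flat}, $l_i/\lambda_i\to1$ uniformly.
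Since $\rho\to0$, we may assume $\frac12\le\lambda_{i+1}/\lambda_i\le2$ for all
$i$. Take $\eta>0$ so small that $13\eta<L/2$ and $g(s,t)\le(t-s)/10$ whenever
$0\le t-s\le13\eta$.

The function $F$ is continuous on the compact set $\{d\ge\eta\}$. Hence the
terms of $W$ whose arcs are more than $\eta$ apart along $K$ have a sum tending
to $\iint_{d\ge\eta}F$.

Consider any other term, indexed so that $j\ge i+2$ and $h=s_j-s_{i+1}\le\eta$.
Following an idea in \cite{Sch}, we dominate it by the integral of $F$ over a
neighboring rectangle. We have $\lambda_i,\lambda_j\le2h$ and
$\lambda_{i-1},\lambda_{j+1}\le4h$. So $s_{j+1}-s_i\le5h$ and
$s_{j+2}-s_{i-1}\le13h$. The triangle inequality
$|v_{j+1}-v_i|\le\lambda_i+m_{ij}+\lambda_j$ gives
\[
h-m_{ij}\le g(s_i,s_{j+1})\le h/2 .
\]
Since $m_{ij}\le D_{ij}\le h$, it follows that
\[
\frac1{m_{ij}^2}-\frac1{D_{ij}^2}\le\frac{2(h-m_{ij})}{m_{ij}^3}
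\le\frac{16\,g(s_i,s_{j+1})}{h^3}.
\]
By \eqref{Fg}, $F\ge2g(s_i,s_{j+1})/(13h)^3$ on $J_{i-1}\times J_{j+1}$. Also
$l_il_j\le4\lambda_{i-1}\lambda_{j+1}$. So the term is at most
$32\cdot13^3\iint_{J_{i-1}\times J_{j+1}}F$. These rectangles, together with
their mirror images for the reversed pairs, do not overlap and lie in
$\{d\le13\eta\}$. Thus
\[
\limsup W(P^\nu)\le E(K)+32\cdot13^3\iint_{d\le13\eta}F .
\]
Let $\eta\to0$, and use Proposition \ref{unequal} for the opposite inequality.
\end{proof}

\section{Putting it all together}\label{together}

\subsection{Proof of Theorem \ref{bound}}

We combine \eqref{diff}, \eqref{split}, \eqref{circle} and Propositions
\ref{SA}, \ref{G} and \ref{R}. Since $4\pi^2/n\le L\delta$, $\delta\le1$ and
$\log L>1.8$,
\[
\emd(P_n)-E_0(K)\le(1+4+5.2)L\delta+(108+43)L\delta\log L\le160\,L\delta\log L .
\]
Since $\log L\le\frac3eL^{1/3}$,
\begin{align*}
\emd(P_n)-E_0(K)&\ge-(0.7+0.5+4+4)L\delta-L^{4/3}\delta^2-43\,L\delta^2\log L\\
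&\ge-10\,L\delta-50\,L^{4/3}\delta^2 .
\end{align*}
Now substitute $L=E_L$ and $\delta=E_L/n$. \qed

\subsection{Proof of Theorem \ref{sharp}}

The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ in this
proof are absolute. We construct two tightly packed knots, one mostly straight
and one with many bends.

Let $N$ be large and even, and take a Hamiltonian cycle in the $N\times N$ grid
graph. Over each grid point erect a vertical column of height $N$. Join
consecutive columns by unit segments, alternately at the top and at the bottom.
The result is a simple lattice polygon $\Pi_1$ with $2N^2$ corners, whose
columns run up and down in a checkerboard pattern. To obtain $\Pi_2$, scale
$\Pi_1$ by $3$ and cut the columns into pieces of length $3$. Replace the
middle third of each piece by the other three sides of a unit square, always
pointing in the same horizontal coordinate direction. Then $\Pi_2$ is a simple
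lattice polygon with at least $4N^3$ corners.

Fix a $C^\infty$ convex plane arc that has straight ends, turns through a right
angle, has maximum curvature $1$, and contains an arc of length $1$ of a unit
circle. Scale $\Pi_1$ and $\Pi_2$ by a large absolute constant $\sigma$, and
round every corner with a copy of this arc. Call the resulting knots $K_1$ and
$K_2$.

By \cite{LSDR}, the thickness radius is the smaller of the minimum radius of
curvature and half the length of the shortest chord perpendicular to the curve
at both ends. For large $\sigma$, two points at distance at most $2$ are joined
by an arc turning through at most a right angle, so their chord is not
perpendicular to the curve. Hence $r(K_1)=r(K_2)=1$. Both knots have length
$\asymp N^3$ and diameter $\lesssim N$.

Choose the largest even $N$ for which both lengths are at most $\Lambda$. Then
on each knot $L\asymp\Lambda$ and $\delta\asymp\Lambda/n$, with $\delta\le1$. Put
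\[
X=\Lambda^2\log\Lambda/n\asymp L\delta\log L,\qquad
Y=\Lambda^{10/3}/n^2\asymp L^{4/3}\delta^2 .
\]

\smallskip\noindent\textit{Claim 1. On $K_1$, $\cG\gtrsim X$ and $\cS\lesssim L\delta$.}

Call an edge \textit{vertical} if its arc lies in the straight part of a
column. There are $\gtrsim n$ vertical edges $e_i$ in the lower half of $K_1$.
Fix one, and let $R$ be a power of $2$ with $2\le R\le N/8$. There are
$\gtrsim R^2$ oppositely directed columns within horizontal distance $\sigma R$
of $e_i$. Each contains $\gtrsim R/\delta$ vertical edges $e_j$ whose top is
higher than that of $e_i$ by some $z\in[\sigma R,2\sigma R)$.

Because the directions are opposite, the facing vertices of $(i,j)$ are both
tops or both bottoms. So $c_{ij}^2-m_{ij}^2=z^2-(z-\delta)^2\ge z\delta$, and
the pair contributes at least $\delta^3z/c_{ij}^4\gtrsim\delta^3/R^3$ to $\cG$.
Thus each $e_i$ and each $R$ contribute $\gtrsim\delta^2$. Different values of
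$R$ involve different $e_j$, and all terms of $\cG$ are nonnegative. Hence
$\cG\gtrsim n\delta^2\log N\asymp X$.

A term of $\cS$ vanishes unless one of its edges is shorter than $\delta$, and
there are $\lesssim N^2/\delta$ such edges. By Lemma \ref{packing},
$\cS\lesssim(N^2/\delta)\,\delta^4(\delta^{-2}+N/\delta)\lesssim L\delta$.

\smallskip\noindent\textit{Claim 2. On $K_2$, $\cS\gtrsim Y$.}

The circular arc at each corner contains the midpoints of at least
$1/(2\delta)$ arcs of the subdivision. Each of these arcs contains a piece of a
unit circle of length $\delta/2$. So its chord satisfies
$\delta-|e_i|\ge\delta/2-2\sin(\delta/4)\gtrsim\delta^3$. There are
$\gtrsim n$ such edges, and each occurs in $n-3$ pairs $(i,j)$, all with
$c_{ij}\lesssim N$. Hence $\cS\gtrsim n^2\delta^4/N^2\asymp Y$.

\smallskip
By the two claims and the estimates of Section \ref{estimates}, there is an
absolute constant $c_1>0$ such that
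\[
\emd(P_n)-E_0(K_1)\ge c_1X-O\Bigl(\frac X{\log\Lambda}+\frac\Lambda nX\Bigr),\qquad
\emd(P_n)-E_0(K_2)\le-c_1Y+O(X).
\]
Fix a large absolute constant $M$. If $Y\ge MX$, the error on $K_2$ is at most
$-c_1Y/2$. If $Y<MX$, then $\Lambda/n<M\Lambda^{-1/3}\log\Lambda$, so for
$\Lambda\ge\Lambda_0$ the error on $K_1$ is at least $c_1X/2$. In either case
one of the errors has absolute value $\gtrsim X+Y$. \qed

\subsection{Proof of Theorem \ref{leading}}

Fix $K$ with $r(K)=1$ and let $n\to\infty$. Implied constants may now depend on
$K$. In particular $c\gtrsim d$. We have
\[
(t-s)^2-|\gamma(t)-\gamma(s)|^2=\frac12\int_s^t\!\!\int_s^t|T(x)-T(y)|^2\,dx\,dy
=\frac{\kappa(s)^2+o(1)}{12}\,(t-s)^4
\]
uniformly as $t-s\to0$. So $F$ extends continuously to the diagonal, with
$F(s,s)=\kappa(s)^2/12$. We find the limit of each term of \eqref{split}
divided by $\delta$.

For fixed $k$, each term of $\cS$ equals
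$\delta^2(\kappa(s_i)^2+o(1))/(12k^2)$. For all $k$ it is $O(\delta^2/k^2)$. By
dominated convergence,
\[
\frac\cS\delta\to2\sum_{k\ge1}\frac1{12k^2}\int\kappa^2=\frac{\pi^2}{36}\int\kappa^2 .
\]
By continuity of $F$,
\[
\frac\cA\delta\to2\int_0^LF(s,s+L/2)\,ds
=2\int_0^L\frac{ds}{|\gamma(s+L/2)-\gamma(s)|^2}-\frac8L .
\]

In $\cR$, the diagonal squares contribute
$-\frac\delta{12}\int\kappa^2+o(\delta)$. Fix $M\ge2$. By \eqref{mid}, the
non-special squares with $k>M$ contribute $O(\delta/M)$. The other off-diagonal
squares number $O(Mn)$, and each has $\varepsilon_{ab}=o(\delta^2)$ by uniform
continuity of $F$. Letting $M\to\infty$, we get
$\cR/\delta\to-\frac1{12}\int\kappa^2$.

For $\cG$, take a pair with $j-i\le n/2$ and put $w=v_j-v_{i+1}$. Suppose
$(k+1)\delta>\pi$, so that $m_{ij}>3/2$. For $\xi,\zeta\in[0,1]$, the distance
between the points $v_{i+1}-\xi(v_{i+1}-v_i)$ and $v_j+\zeta(v_{j+1}-v_j)$ is
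\[
|w|+\delta\,\frac{\xi\,w\cdot T(s_{i+1})+\zeta\,w\cdot T(s_j)}{|w|}+O(\delta^2).
\]
Minimizing over $\xi$ and $\zeta$ shows that the pair contributes
\[
2\delta^3\,\frac{(w\cdot T(s_{i+1}))^-+(w\cdot T(s_j))^-}{|w|^4}+O(\delta^4)
\]
to $\cG$. This also holds when $(k+1)\delta\le\pi$. In that case the
contribution is zero by Lemma \ref{ends}, and both dot products are at least
$\sin k\delta\ge0$. For the same reason the integrand of $B(K)$ vanishes near
the diagonal, so it is continuous. The pairs with $j-i>n/2$ are the reverses of
these, up to $O(n)$ pairs contributing $O(\delta^3)$ each. Hence
$\cG/\delta\to4B(K)$.

Altogether,
\[
n\Delta_n(K)\to L\left(4B(K)-2\int_0^L\frac{ds}{|\gamma(s+L/2)-\gamma(s)|^2}
-\frac{\pi^2+3}{36}\int\kappa^2\right)+8 .
\]
For the unit circle $B=0$, and the limit is $8-\pi^2(\pi^2+21)/9$. The theorem
follows from \eqref{diff}. \qed

\subsection{Proof of Theorem \ref{approx}}

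Part (c) follows from Proposition \ref{unequal} and Lemma \ref{cyclic}(a).

For (b), if $\emd(P^\nu)\to E_0(K)<\infty$, then (c) forces $\rho(P^\nu)\to0$.
Conversely, suppose $\rho(P^\nu)\to0$. The first term on the right of
\eqref{master} tends to $0$ by Lemma \ref{cyclic}, and $W(P^\nu)-4\to E_0(K)$
by Proposition \ref{upper}.

For (a), the case $E_0(K)=\infty$ is contained in (c). If $E_0(K)<\infty$,
write $|e_i|=\delta(1-\theta_i)$. Applying Lemma \ref{flat} to each arc gives
\[
\sum_i\theta_i\le\frac{27}2\iint_{d\le3\delta}F\longrightarrow0 .
\]
Hence $\rho(P_n)=O(\sum\theta_i^2)\to0$, and (b) applies. \qed

\end{document}
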